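\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\KVol}{\operatorname{KVol}}
\newcommand{\sys}{\operatorname{sys}}

\begin{document}

\title{Algebraic intersection for translation surfaces in the minimal stratum: the infimum of KVol is the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\KVol(X)>g$ for every translation surface $X$ of genus $g\geq 2$ with one conical point. The bound is optimal, and settles conjectures of Cheboui--Kessi--Massart and Boulanger. We also prove that on every such surface the supremum defining $\KVol$ is a maximum.
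\end{abstract}

\section{Introduction}

\subsection{Definitions}

Let $X$ be a closed oriented surface with a Riemannian metric, possibly with conical points. Write $\Vol(X)$ for its area, $l(\alpha)$ for the length of a curve $\alpha$, and $\Int$ for the algebraic intersection form on $H_1(X,\R)$. The subject of this paper is the scale-invariant quantity
\begin{equation}\label{defKVol}
\KVol(X)=\Vol(X)\,\sup_{\alpha,\beta}\frac{\Int(\alpha,\beta)}{l(\alpha)\,l(\beta)},
\end{equation}
where $\alpha$ and $\beta$ run over the piecewise smooth closed curves of $X$. Massart and Muetzel \cite{MM} showed that it is finite and at least $1$, and that it equals $1$ for flat tori.

For $g\geq 2$, the minimal stratum $\HH(2g-2)$ consists of the translation surfaces of genus $g$ with a single conical point $S$. On such a surface every saddle connection is a closed curve. Its holonomy is not zero, so neither is its homology class. Every closed curve $\alpha$ is homologous to a sum of saddle connections of total length at most $l(\alpha)$, so the supremum in (\ref{defKVol}) may be taken over saddle connections. We write $\sys(X)$ for the length of the shortest one.

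\subsection{KVol on the stratum $\HH(2g-2)$}

Cheboui, Kessi and Massart \cite{CKM} computed $\KVol$ on one Teichm\"uller disk of $\HH(2g-2)$, that of the staircase with $2g-1$ squares. They found that its minimum there is $(2g-1)\sqrt{143/144}$, and that the supremum in (\ref{defKVol}) is attained on every surface of the disk. The Teichm\"uller disks of regular polygons and of Bouw--M\"oller surfaces were later studied in \cite{BLM,B2,BP}.

Two problems about the stratum as a whole have remained open. The first is to find the infimum of $\KVol$. In \cite{CKM2} it is shown to be at most $2$ on $\HH(2)$, and conjectured to be $2$. Boulanger \cite{B1} proved that it is at most $g$ on each connected component of $\HH(2g-2)$, and conjectured that the infimum over the stratum is $g$. The case $g=2$ is listed as open in \cite{B3}, and we know of no earlier lower bound that is linear in $g$. For general Riemannian surfaces there is no such bound, since $\KVol$ can be $O(g/\log^2 g)$ (see \cite{B1}).

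The second problem is the last question in the introduction of \cite{CKM}: is the supremum in (\ref{defKVol}) attained on every surface of $\HH(2)$? For Veech surfaces a positive answer is expected in \cite[Remark 1.6]{BLM} and in \cite{BP,B3}.

\subsection{Statement and discussion of the results}

We solve both problems in every genus.

\begin{theorem}\label{main}
For every $g\geq 2$ and every $X\in\HH(2g-2)$,
\[
\KVol(X)\ \geq\ g\left(1+\frac{\sys(X)^2}{100\,\Vol(X)}\right)\ >\ g.
\]
\end{theorem}

Together with the upper bounds of \cite{CKM2,B1}, this gives the conjectured value.

\begin{corollary}
On each connected component of $\HH(2g-2)$, the infimum of $\KVol$ is $g$. It is not attained, and $\sys^2/\Vol$ tends to $0$ along every minimizing sequence.
\end{corollary}

The constant $100$ is not optimal, but for fixed $g$ the correction term has the right order. Indeed, the surfaces $L_g^n$ of \cite{B1} have systole $1$, area $g(n+1)-1$, and $\KVol=g+O(1/n)$.

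\begin{theorem}\label{attained}
For every $g\geq 2$ and every $X\in\HH(2g-2)$, the supremum in (\ref{defKVol}) is attained by a pair of saddle connections.
\end{theorem}

The proof of Theorem \ref{main} goes as follows. Scale $X$ so that the supremum in (\ref{defKVol}) is $1$; we must show that $\Vol(X)>g$. In a triangulation of $X$ with vertex $S$, exactly $2g$ triangles have sides that intersect each other. We call them twisted. In a twisted triangle, any two side lengths have product at least $1$. If the triangulation is Delaunay, a comparison with isosceles triangles shows that each twisted triangle accounts for an area of at least $\sqrt3/4$. This already gives $\KVol(X)\geq g\sqrt3/2$.

To replace $\sqrt3/4$ by $1/2$ we use the area of the other $2g-2$ triangles. A count at each length scale shows that they make up the difference, except in subsurfaces which look like a flat torus with a small hole. In such a subsurface we use long, almost orthogonal curves instead. The corners of the hole are all the same point of $X$, so these curves can take a shortcut, and the shortcut gains more than the hole costs.

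Several ingredients are borrowed. The count of twisted triangles is Chapuy's trisection lemma \cite{Ch}, and the comparison of triangles is a case of the Neuberg--Pedoe inequality \cite{P}. Delaunay triangulations were used to bound systoles in \cite{BG}. In \cite{BDMM}, the Delaunay graph is filtered by length and combined with an Euler characteristic count to produce short homology bases. The proof of Theorem \ref{attained} uses a calibrating function, a standard tool in the study of the stable norm.

\begin{question}
What is the infimum of $\KVol$ on the other strata, for instance on $\HH(1,1)$?
\end{question}

\begin{question}
Does $\KVol>g$ hold for flat surfaces with one conical point and arbitrary linear holonomy?
\end{question}

\section{Preliminaries}

From now on $X\in\HH(2g-2)$ with $g\geq2$, and $X$ is scaled so that the supremum in (\ref{defKVol}) is $1$. Thus $\KVol(X)=\Vol(X)$, and
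\begin{equation}\label{K}
|\Int(\alpha,\beta)|\leq l(\alpha)\,l(\beta)
\end{equation}
for all closed curves. Put $\sigma=\sys(X)$. Theorem \ref{main} follows from the inequality
\begin{equation}\label{goal}
\Vol(X)\geq g+\sigma^2/100,
\end{equation}
since then $\sigma^2\geq g\,\sigma^2/\Vol(X)$. For $x>0$ we write $\bar x=\min(x,1)$.

\subsection{Delaunay triangulations and area}

Fix a Delaunay triangulation of $X$ with $S$ as its only vertex (see \cite{BS} for its existence). It has $4g-2$ Euclidean triangles, and its edges are saddle connections. The two angles $\theta,\theta'$ facing any edge satisfy $\theta+\theta'\leq\pi$, that is, $\cot\theta+\cot\theta'\geq0$.

For a triangle $T$ and a nonnegative function $\lambda$ on its sides, set
\[
\Psi(T,\lambda)=\frac14\sum_{e}\lambda(e)^2\cot\theta_e,
\]
where $\theta_e$ is the angle of $T$ facing the side $e$. Then $\Psi(T,l)$ is the area of $T$.

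\begin{lemma}\label{compare}
Let $Z$ be a surface obtained by gluing some of the triangles along some of their common edges. Give each triangle $T$ of $Z$ a function $\lambda_T$ on its sides, with $0\leq\lambda_T\leq l$. Assume that $\lambda_T=l$ on $\partial Z$, and that $\lambda_T(e)=\lambda_{T'}(e)$ whenever an interior edge $e$ between $T$ and $T'$ faces an obtuse angle. Then $\Vol(Z)\geq\sum_T\Psi(T,\lambda_T)$.
\end{lemma}

\begin{proof}
It suffices to check, for each interior edge, that
\[
\lambda_T(e)^2\cot\theta+\lambda_{T'}(e)^2\cot\theta'\leq l(e)^2(\cot\theta+\cot\theta').
\]
This is clear if both cotangents are nonnegative. Otherwise $\lambda_T(e)=\lambda_{T'}(e)$, and it follows from the Delaunay condition.
\end{proof}

For $0<s\leq q$, let
\[
F(s,q)=\frac s2\sqrt{q^2-s^2/4}
\]
be the area of the isosceles triangle with base $s$ and legs $q$. It increases with each variable, and $\sqrt3\,s^2/4\leq F(s,q)\leq q^2/2$.

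\begin{lemma}\label{pedoe}
Suppose that $\lambda$ equals $s$ on a side $f$ of $T$ and $q$ on the other two sides, with $0<s\leq q$. Then $\Psi(T,\lambda)\geq F(s,q)$. If $f$ faces an obtuse angle, then $\Psi(T,\lambda)\geq q^2/2$.
\end{lemma}

\begin{proof}
Let $C=\cot\theta_f$, let $A,B$ be the other two cotangents, and put $x=A+B>0$. From $AB+xC=1$ we get $C\geq 1/x-x/4$. Hence
\[
4\Psi(T,\lambda)=xq^2+Cs^2\geq x(q^2-s^2/4)+s^2/x\geq4F(s,q).
\]
If $C<0$, then $x>2$, and $4\Psi(T,\lambda)\geq(x+C)q^2\geq(3x/4+1/x)q^2\geq 2q^2$.
\end{proof}

\begin{lemma}\label{loss}
Let $0<p\leq q$ with $pq\geq1$, and put $r=1/q$. Then $r\leq\bar p$, and
\[
2F(p,q)\geq1-0.134\,r^4,\qquad F(p,q)\geq\frac12+\frac{\bar p^{\,4}-2r^4}{14}.
\]
\end{lemma}

\begin{proof}
We have $q\geq1$, so $r\leq\bar p$. By concavity in the variable $r^4\in[0,1]$,
\[
2F(r,q)=\sqrt{1-r^4/4}\geq1-(1-\sqrt3/2)\,r^4\geq1-0.134\,r^4.
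\]
This gives the first inequality, and also $F(r,q)\geq1/2-r^4/14$. For $s\leq1$ put $y=\sqrt{q^2-s^2/4}\geq\sqrt3/2$. Then
\[
\partial_sF(s,q)=\frac y2-\frac{s^2}{8y}\geq\frac1{2\sqrt3}\geq\frac27s^3.
\]
Integrating from $r$ to $\bar p$ gives the second inequality.
\end{proof}

\subsection{Twisted triangles}

Let $\Sigma$ be a closed, connected, oriented surface obtained by gluing triangles along their sides. Call a triangle \emph{twisted} if its three corners lie at the same vertex, and come in the same cyclic order around that vertex as around the triangle.

Suppose that the three corners of a triangle lie at one vertex. Its sides are then three distinct loops, which we number $1,2,3$ counterclockwise. Around the vertex, their ends come in the order $1,3,2,1,3,2$ if the triangle is twisted, and $1,3,3,2,2,1$ if it is not. So any two of the sides have intersection $\pm1$ in the first case, and $0$ in the second.

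The first assertion below is the trisection lemma of \cite{Ch} for the dual map. The same counting argument gives the second.

\begin{lemma}\label{trisection}
If $\Sigma$ has one vertex and genus $k$, then exactly $2k$ of its $4k-2$ triangles are twisted. If $\Sigma$ has several vertices, then at most half of its triangles are twisted.
\end{lemma}

\begin{proof}
Let $N$ be the number of triangles, so that there are $3N/2$ edges. Number all the corners, one vertex after another, turning counterclockwise around each vertex. If there are several vertices, start at each vertex just after an edge that leads to another vertex. Orient the sides of each triangle counterclockwise, and call a side \emph{descending} if it goes from a corner to a corner with a smaller number. Every triangle has one or two descending sides. A twisted triangle has exactly one, and the converse holds if $\Sigma$ has one vertex.

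Each edge carries two sides. If it joins different vertices, exactly one of them descends. If it is a loop with one end between the corners $i,i+1$ and the other between $j,j+1$, where $i<j$, then the two sides go from $i+1$ to $j$ and from $j+1$ to $i$. Again exactly one descends. The only other case occurs when $\Sigma$ has one vertex: one edge has an end between the last corner and the first, and neither of its sides descends.

So there are $3N/2$ descending sides if $\Sigma$ has several vertices, and $3N/2-1$ otherwise. The number of triangles with exactly one descending side is then $N/2$, or $N/2+1=2k$, respectively.
\end{proof}

\subsection{Levels, pieces and handles}\label{levels}

For $t>0$, let $V_t\subset H_1(X,\R)$ be the span of the edges of length at most $t$. By (\ref{K}),
\begin{equation}\label{orth}
\Int(V_t,V_{t'})=0\quad\text{whenever } tt'<1.
\end{equation}
The \emph{level} of an edge $e$ is $m(e)=\min\{t:[e]\in V_t\}$. It satisfies $\sigma\leq m(e)\leq l(e)$.

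The oriented sides of a triangle $T$ add up to zero in homology, so their two largest levels are equal. We denote the three levels by $p(T),q(T),q(T)$, with $p(T)\leq q(T)$. Lemma \ref{pedoe} gives $\Psi(T,m)\geq F(p(T),q(T))$. If $T$ is twisted, then $p(T)q(T)\geq1$ by (\ref{orth}), and we put $r(T)=1/q(T)$. We omit $T$ from this notation when it is clear.

Now fix $t\in(0,1)$. Call an edge \emph{short} if $m(e)\leq t$, and \emph{long} otherwise. Call a triangle \emph{thick} if $t<p$, and \emph{thin} if $p\leq t<q$. Glue the thick and thin triangles along the long edges only. The connected components that contain a thick triangle are the \emph{$t$-pieces}.

If no edge is short, the only piece is $X$. Otherwise a piece $C$ is a compact surface whose boundary consists of the short sides of its thin triangles. Its vertices all lie on $\partial C$, and its interior embeds in $X$. Its thin triangles form chains, which join sides of thick triangles. Let $\hat C$ be the closed surface obtained by collapsing each boundary circle to a point. The thin triangles become bigons. After erasing them, $\hat C$ is triangulated by the thick triangles, with one vertex for each boundary circle. When $C=X$ we put $\hat C=X$.

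An \emph{admissible curve} is a closed curve of $C$, or a path of $C$ joining two vertices of the same boundary circle. It defines a closed curve both in $X$ and in $\hat C$.

\begin{lemma}\label{pieces}
Let $C$ be a $t$-piece.
\begin{enumerate}
\item[(i)] Admissible curves have zero intersection with $V_t$. Two admissible curves have the same intersection in $X$ as in $\hat C$.
\item[(ii)] If $\hat C$ has one vertex, then the thin triangles of $C$ are not twisted, and a thick triangle is twisted in $X$ if and only if it is twisted in $\hat C$.
\item[(iii)] If a triangle $T$ of $C$ is twisted in $X$ and $t<r(T)$, then it is twisted in $\hat C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $C\neq X$. A closed curve of $C$ can be pushed into the interior, where it meets no short edge. So (i) holds for closed curves. Closing up an admissible path along $\partial C$ changes its class in $X$ by an element of $V_t$, and does not change its class in $\hat C$. Since $\Int(V_t,V_t)=0$, (i) follows.

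If $\hat C$ has one vertex, all edges of $C$ are admissible, so (i) implies (ii).

In (iii), $T$ is thick because $r\leq p$, and its sides have zero intersection with $V_t$ because $qt<1$. Suppose that a side joined two different boundary circles. One of these circles, pushed into the interior, would cross that side exactly once, although its class lies in $V_t$. So the sides are admissible, and (i) applies.
\end{proof}

A \emph{handle} is a $t$-piece $Y$, for some $t\in(0,1)$, such that $\hat Y$ is a torus with one vertex. It is a torus with one hole. It consists of two thick triangles, both twisted, and of three possibly empty chains of untwisted thin triangles, which join the sides of one thick triangle to those of the other. There is at least one thin triangle, because $g\geq2$.

The level of the long edges is constant along each chain. So the two thick triangles have the same $p,q,r$, which we denote by $p(Y),q(Y),r(Y)$. The letter $U$ will always stand for a thin triangle of a handle. We write $f_U$ for its short side, and call the angle facing $f_U$ the \emph{tip} of $U$. Since $q(U)$ is $p(Y)$ or $q(Y)$, we have
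\begin{equation}\label{thin}
\sigma\leq m(f_U)=p(U)<\bar q(U),\qquad r(Y)\leq\bar q(U).
\end{equation}

Put $t_Y=\max_{U\subset Y}p(U)$. Then $Y$ is a $t$-piece exactly when $t_Y\leq t<\bar p(Y)$. Distinct handles have no triangle in common. Indeed, suppose that a handle $Y$ at level $t$ shares a triangle with a handle $Y'$ at level $t'\geq t$. Then $Y'\subset Y$, so they have the same two thick triangles. Hence $t'<\bar p(Y)$, so $Y$ is a $t'$-piece and $Y=Y'$.

\section{Proof of Theorem \ref{main}}

\subsection{Counting triangles level by level}

\begin{proposition}\label{count}
Let $H$ be the number of handles, and let $\mathcal W$ be the set of twisted triangles that lie in no handle. Then
\[
H+\sum_{T\in\mathcal W}F(p(T),q(T))+\frac27\sum_{T\text{ untwisted}}\bar p(T)^4\ \geq\ g.
\]
\end{proposition}

\begin{proof}
For $t\in(0,1)$ give each triangle a weight
\[
\varepsilon_t(T)=\begin{cases}
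-1&\text{if $T$ is twisted and } t<r(T),\\
1&\text{if $T$ is twisted and } r(T)\leq t<p(T),\\
2&\text{if $T$ is untwisted and } t<p(T),\\
0&\text{if } p(T)\leq t.
\end{cases}
\]
Only thick triangles have nonzero weight.

A $t$-piece $C$ that is not a handle has nonnegative total weight. Indeed, if $\hat C$ has several vertices, then at most half of the thick triangles have weight $-1$, by Lemmas \ref{trisection} and \ref{pieces}(iii), and the others have weight at least $1$. If $\hat C$ has one vertex, its genus $k$ is at least $2$. By Lemmas \ref{trisection} and \ref{pieces}(ii), the total weight is then at least $-2k+2(2k-2)\geq0$.

Therefore, for every $t$, the sum of the weights is nonnegative once we leave out the twisted triangles of the handles $Y$ with $t_Y\leq t$. Integrate this inequality over $(0,1)$ against $\frac27t^3\,dt$. A triangle of $\mathcal W$ contributes $(\bar p^{\,4}-2r^4)/14$, which is at most $F(p,q)-1/2$ by Lemma \ref{loss}. An untwisted triangle contributes $\bar p^{\,4}/7$. The two twisted triangles of a handle $Y$ together contribute at most
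\[
t_Y^4/7\leq\sum_{U\subset Y}\bar p(U)^4/7.
\]
The handles are disjoint and their thin triangles are untwisted. Hence
\[
\sum_{T\in\mathcal W}\Bigl(F(p(T),q(T))-\frac12\Bigr)+\frac27\sum_{T\text{ untwisted}}\bar p(T)^4\geq0.
\]
Finally, $\mathcal W$ has $2g-2H$ elements by Lemma \ref{trisection}.
\end{proof}

\subsection{Handles with a short boundary}

Proposition \ref{count} counts $1$ for each handle, whereas the two twisted triangles of a handle may have total area less than $1$. The next lemma deals with the case where the thin triangles are too small to make up the difference.

\begin{lemma}\label{torus}
Let $Y$ be a handle whose boundary has length $L<0.29\,r(Y)^3$. Then
\[
\Vol(Y)\geq1+\frac12\sum_{U\subset Y}l(f_U)^4+\frac{\sigma^2}{10}.
\]
\end{lemma}

\begin{proof}
Write $p,q,r$ for $p(Y),q(Y),r(Y)$. Since $\partial Y$ is null-homologous in $Y$, it develops onto a closed polygonal line of length $L$ in the plane. Let $P$ be the convex hull of this line, and $D$ its diameter. For every $U$,
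\[
\sigma\leq l(f_U)\leq D\leq L/2<0.145\,r^3.
\]
In particular $\frac12\sum_U l(f_U)^4\leq D^3L/2\leq0.022\,D^2$. So it is enough to prove that $\Vol(Y)\geq1+0.14\,D^2$.

\medskip
\noindent\textbf{Step 1: $Y$ contains a flat torus minus $P$.}
Apply Lemma \ref{compare} to $Y$, with $\lambda=m$ on the long edges and $\lambda=l$ on the boundary. Since $l(f_U)<r\leq q(U)$, Lemmas \ref{pedoe} and \ref{loss} give $\Vol(Y)\geq2F(p,q)\geq0.866$.

Glue a disk to $\partial Y$ to get a closed torus $Y'$. Extend the developing map to the disk by coning from a vertex of $P$. The disk is sent into $P$, and its signed area is at most $DL/2<0.022$ in absolute value. The total signed area of $Y'$ is the determinant of the holonomies of an oriented basis of $H_1(Y',\Z)$, so this determinant exceeds $0.844$. Thus holonomy identifies $H_1(Y',\Z)$ with a lattice $\Lambda$, and we get a map of degree one from $Y'$ to $\T=\R^2/\Lambda$.

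Choose orthonormal coordinates in which $v=(a,0)$ is a shortest nonzero vector of $\Lambda$, and $\Lambda=\Z v+\Z(\tau,h)$, with $a,h>0$. Then $ah>0.844$ and $a\leq2h/\sqrt3$, whence $h>0.85$.

To bound $a$ from below, take a closed curve that runs from one thick triangle to the other along one chain, and comes back along another. It crosses a side of a thick triangle exactly once, and this side lies in $V_q$. So it crosses an edge $b$ with $l(b)\leq q$. This is a long edge of $Y$, so $l(b)\geq p\geq r$, and it is crossed exactly once. Closing up $b$ along $\partial Y$ therefore gives a primitive vector $v_b\in\Lambda$ with
\[
0.855\,r\leq r-D\leq|v_b|\leq q+D\leq1.145\,q.
\]
A lattice vector that is not a multiple of $v_b$ has length at least $0.844/|v_b|\geq0.737\,r$. Hence $a\geq0.737\,r$, and altogether
\begin{equation}\label{sizes}
a\geq5D,\qquad h\geq5.5\,D,\qquad a\leq2h/\sqrt3.
\end{equation}

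In particular $P$ embeds in $\T$. The preimage of $\T\setminus P$ lies in the interior of $Y$, where our map is an orientation-preserving local isometry. The degree is one, so each point of $\T\setminus P$ has exactly one preimage. Thus $\T\setminus P$ lifts to $Y$, preserving lengths and areas. By the isodiametric inequality,
\begin{equation}\label{areaY}
\Vol(Y)\geq ah-\pi D^2/4.
\end{equation}

\medskip
\noindent\textbf{Step 2: the ends of a diameter of $P$ lift to vertices.}
Let $z,z'\in P$ be at distance $D$. Points of $\T\setminus P$ close to $z$ are joined by short paths in $\T\setminus P$, so the lift extends continuously to $z$. We claim that its value there is a vertex of $Y$. The same then holds for $z'$.

The point $z$ is extreme in $P$, so it is the image of a vertex $z_0$ of $Y$. By uniqueness of preimages, it suffices to show that the angular sector of $Y$ at $z_0$ is not mapped into $P$ near $z$. Suppose that it is. Let $B_0\supset P$ be the closed disk with center $z'$ and radius $D$. Develop the triangles at $z_0$ around $z$, and let $y_0,\dots,y_k$ be the far ends of the successive edges. All these edges point into $B_0$. The first and last are boundary edges, so $y_0,y_k\in P$. The others, of which there is at least one, are long edges, of length at least $r>2D$.

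Let $B$ be the smallest dilate of $B_0$ from $z$ that contains all the $y_i$. It is strictly larger than $B_0$, so $y_0$ and $y_k$ are interior to it. Let $i$ be the first index with $y_i\in\partial B$. Then $[z,y_i]$ is a chord of $B$, the point $y_{i-1}$ is interior to $B$, and $y_{i+1}\in B$ lies on the other side of the chord. The angles facing this chord at $y_{i-1}$ and $y_{i+1}$ add up to more than $\pi$. This contradicts the Delaunay condition, and proves the claim.

\medskip
\noindent\textbf{Step 3: two kinds of curves.}
Put $d=z-z'=(d_1,d_2)$. After reflecting the coordinates we may assume $d_1,d_2\geq0$. Let $w\in\Lambda$ be primitive, with $D|w|<ah$. The lines of direction $w$ through the lattice points are $ah/|w|>D$ apart. So $\T\setminus P$ contains a closed geodesic of class $w$. It lifts to
\begin{enumerate}
\item[(a)] an admissible curve of class $w$ and length $|w|$.
\end{enumerate}

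Assume moreover that $\langle d,w\rangle\geq D^2$, and consider the open segment from $z$ to $z'+w$. Since $\langle d,w-d\rangle\geq0$, its points are at distance more than $D$ from $z'$ and from $z+w$. So it misses $P$ and $P+w$. If it met another translate $P+w'$, $w'\in\Lambda$, then $w'$ would be within distance $D$ of the segment $[0,w]$. This is impossible, because $ah/|w|>D$ and $|w|>D$. By Step 2 the segment lifts to a path between two vertices of $Y$, which is
\begin{enumerate}
\item[(b)] an admissible curve of class $w$ and length $|w-d|$.
\end{enumerate}

\medskip
\noindent\textbf{Step 4: the shortcut.}
By Dirichlet's approximation theorem, there is a primitive vector $w=(\xi,nh)\in\Lambda$ with
\[
1\leq n<\frac{2a}{3D},\qquad|\xi|\leq\frac{3D}2.
\]
By (\ref{sizes}) we have $|w|\leq\frac{14}{11}nh$, so $D|w|<ah$. Also $D|v|<ah$. Let $\alpha$ and $\beta$ be admissible curves of classes $v$ and $w$. By Lemma \ref{pieces}(i) their intersection in $X$ is $\pm n$, so (\ref{K}) gives $1\leq l(\alpha)\,l(\beta)/n$. We use $\sqrt{x^2+y^2}\leq x+y^2/(2x)$ and (\ref{sizes}) in both cases below.

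\smallskip
\emph{First case: $d_1\geq D/2$.} Then $\langle d,v\rangle\geq D^2$. Take $\alpha$ of kind (b) and $\beta$ of kind (a). We have
\[
l(\alpha)\leq a-d_1+\frac{d_2^2}{2(a-d_1)}\leq a-\frac{13}{32}D,\qquad\frac{l(\beta)}n\leq h+\frac{9D^2}{8h}.
\]
Hence
\[
1\leq ah-\frac{13}{32}Dh+\frac{9a}{8h}D^2\leq ah-2.23\,D^2+1.3\,D^2.
\]

\smallskip
\emph{Second case: $d_1<D/2$.} Then $d_2>0.866\,D$, and $\langle d,w\rangle\geq d_2h-3D^2/4\geq D^2$. Take $\alpha$ of kind (a) and $\beta$ of kind (b). Since $|\xi-d_1|\leq2D$,
\[
l(\beta)\leq nh-d_2+\frac{2D^2}{nh-d_2}\leq nh-\Bigl(0.866-\frac2{5.5\,n-1}\Bigr)D.
\]
If $n=1$, the bracket exceeds $0.42$ and $a/n\geq5D$. If $n\geq2$, the bracket is at least $0.666$ and $a/n\geq3D/2$. Either way, $1\leq a\,l(\beta)/n\leq ah-0.99\,D^2$.

\smallskip
In both cases $ah\geq1+0.93\,D^2$. With (\ref{areaY}), this gives $\Vol(Y)\geq1+0.14\,D^2$.
\end{proof}

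\subsection{Narrow handles}

Call a handle \emph{narrow} if none of its tips is obtuse, and \emph{wide} otherwise. For a thin triangle $U$ of a narrow handle, set
\[
\rho(U)=\min\bigl(l(f_U),\,\bar q(U)/3\bigr),\qquad s(U)=\max\bigl(p(U),\rho(U)\bigr).
\]
Note that $\sigma\leq s(U)\leq\min(l(f_U),\bar q(U))$.

\begin{lemma}\label{narrow}
For every narrow handle $Y$ there is a function $\lambda\leq l$ on the edges of $Y$, with $\lambda(f_U)=s(U)$ for all $U\subset Y$, such that
\[
\sum_{T\subset Y}\Psi(T,\lambda)\geq1+\sum_{U\subset Y}\Bigl(\frac27p(U)^4+\frac3{14}\rho(U)^4\Bigr)+\frac{\sigma^2}{100}.
\]
\end{lemma}

\begin{proof}
Write $r=r(Y)$. For each $U$, with $s,\rho,\bar q$ referring to $U$, put
\[
G(U)=F(s,\bar q)-\frac27s^4-\frac3{14}\rho^4.
\]
By Lemmas \ref{pedoe} and \ref{loss}, the choice $\lambda=m$ on the long edges works as soon as
\begin{equation}\label{enough}
\sum_{U\subset Y}G(U)\geq0.134\,r^4+\sigma^2/100.
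\end{equation}

If $s\geq\bar q/3$, put $x=s/\bar q\in[1/3,1]$. Since $\bar q\leq1$,
\[
G(U)\geq\bar q^{\,2}\Bigl(F(x,1)-\frac27x^4-\frac1{378}\Bigr)\geq0.144\,\bar q^{\,2}.
\]
Indeed, the bracket is concave in $x$, and exceeds $0.158$ at $x=1/3$ and $0.144$ at $x=1$.

If $s<\bar q/3$, then $s=\rho=l(f_U)$, and
\[
G(U)\geq s\bar q\Bigl(\frac12\sqrt{35/36}-\frac1{54}\Bigr)\geq0.474\,s\bar q.
\]

So all the $G(U)$ are positive. If $s\geq\bar q/3$ for some $U$, then (\ref{enough}) follows from (\ref{thin}). Otherwise the length of $\partial Y$ is $L=\sum_Us(U)$. If $L\geq0.29\,r^3$, then
\[
0.134\,r^4\leq0.463\,Lr\leq0.463\sum_Us(U)\bar q(U),
\]
and (\ref{enough}) holds again. If $L<0.29\,r^3$, take $\lambda=l$. The sum to be estimated is then $\Vol(Y)$, and Lemma \ref{torus} concludes, since $p(U)\leq\rho(U)=l(f_U)$.
\end{proof}

\subsection{The remaining triangles}

Call a triangle \emph{ordinary} if it lies in no narrow handle. In each wide handle, \emph{mark} one thin triangle with an obtuse tip. For an ordinary triangle $T$, set
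\[
\varphi(T)=\begin{cases}
F(p,q)&\text{if $T$ is twisted},\\
\frac37\,\bar q^{\,4}&\text{if $T$ is marked},\\
\frac27\,\bar p^{\,4}&\text{otherwise.}
\end{cases}
\]
If $U$ is the marked triangle of a wide handle $Y$, then $2F(p(Y),q(Y))+\bar q(U)^4/7\geq1$, by Lemma \ref{loss} and (\ref{thin}). So Proposition \ref{count} implies
\begin{equation}\label{budget}
\sum_{T\text{ ordinary}}\varphi(T)+\sum_{Y\text{ narrow}}\Bigl(1+\frac27\sum_{U\subset Y}p(U)^4\Bigr)\geq g.
\end{equation}
By Lemma \ref{pedoe}, and because $\sqrt3/4>3/7$, every ordinary triangle satisfies
\begin{equation}\label{slack}
\Psi(T,m)\geq\varphi(T),\qquad\text{and}\qquad\Psi(T,m)\geq\varphi(T)+\sigma^2/14\ \text{ if $T$ is untwisted.}
\end{equation}

Lemma \ref{narrow} raises the value on $f_U$ above its level. When $f_U$ faces an obtuse angle on its other side, Lemma \ref{compare} forces us to raise it on that side too. The next lemma bounds the cost.

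\begin{lemma}\label{obtuse}
Let $T$ be an ordinary triangle with an obtuse angle facing the side $f$, and let $f_1,f_2$ be its other sides. Let $c\geq0$ satisfy $c\,l(f)\leq1/3$, and put $\lambda=\max(m,c\,l)$. Then
\[
\Psi(T,\lambda)\geq\varphi(T)-\frac3{14}E,\qquad\text{where } E=c^4\bigl(l(f)^4-l(f_1)^4-l(f_2)^4\bigr).
\]
\end{lemma}

\begin{proof}
Assume $l(f_2)\leq l(f_1)$. Since $l(f)^2>l(f_1)^2+l(f_2)^2$, we have $E\geq2c^4l(f_2)^4\geq0$. The angles facing $f_1$ and $f_2$ are acute, and the one facing $f_2$ is less than $\pi/4$.

\emph{First case: $c\,l(f)\leq m(f)$.} Then $\lambda=m$ on $f$ and $\lambda\geq m$ on $f_1,f_2$. So $\Psi(T,\lambda)\geq\Psi(T,m)\geq\varphi(T)$.

\emph{Second case: $m(f)<c\,l(f)\leq q$.} Then $f_1$ and $f_2$ have level $q$, and $\lambda$ takes the values $c\,l(f),q,q$. By Lemma \ref{pedoe}, $\Psi(T,\lambda)\geq q^2/2\geq\varphi(T)$.

\emph{Third case: $q<c\,l(f)$.} Then $q<1/3$, so $T$ is not twisted. Put $A=m(f_2)^2\leq1/9$ and $B=c^2l(f_2)^2$. We have $\varphi(T)\leq\frac37A^2$, because $m(f_2)\geq p$, and $m(f_2)=q$ if $T$ is marked. Since $\lambda(f)=c\,l(f)$, comparing $\lambda$ with $c\,l$ gives
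\[
\Psi(T,\lambda)\geq\Psi(T,c\,l)+\tfrac14\max(A-B,0)\geq\tfrac14\max(A-B,0).
\]
As $A\leq1/9$, the right-hand side is at least $\frac37(A^2-B^2)$. It remains to recall that $\frac37B^2\leq\frac3{14}E$.
\end{proof}

\subsection{End of the proof}

If there is no narrow handle, apply Lemma \ref{compare} to $X$ with $\lambda_T=m$. There are $2g-2>0$ untwisted triangles, so (\ref{budget}) and (\ref{slack}) give $\Vol(X)\geq g+\sigma^2/14$.

Assume now that there is a narrow handle. On the triangles of each narrow handle, let $\lambda_T$ be the function of Lemma \ref{narrow}. On an ordinary triangle with no obtuse angle, let $\lambda_T=m$. On an obtuse ordinary triangle $T$, let $\lambda_T=\max(m,c(T)\,l)$, where $c(T)$ is defined as follows. Let $f$ be the longest side of $T$, and $T'$ the triangle on the other side of $f$.
\begin{itemize}
\item If $T'$ lies in a narrow handle, then $T'$ is thin and $f=f_{T'}$. Put $c(T)=\rho(T')/l(f)$.
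\item If $T'$ is ordinary and obtuse, put $c(T)=c(T')$.
\item Otherwise, put $c(T)=0$.
\end{itemize}
In the second case, the Delaunay condition shows that $f$ is not the longest side of $T'$. So the longest side gets strictly longer at each step, and the recursion terminates. By induction, $c(T)\leq1$ and $c(T)\,l(f)\leq1/3$.

These functions satisfy the hypotheses of Lemma \ref{compare}. Indeed, in each of the three cases above we have $\lambda_T(f)=\lambda_{T'}(f)$. In a narrow handle, an obtuse angle faces a long edge, and both sides of that edge receive the same value.

Let $E(T)$ be the error term of Lemma \ref{obtuse} for $c=c(T)$. Its positive part $c(T)^4l(f)^4$ is either zero, or equal to $\rho(T')^4$, or cancelled by the negative term of $E(T')$ that belongs to the side $f$. Each $\rho(U)^4$ and each negative term is used at most once. Hence
\[
\sum_TE(T)\leq\sum_{Y\text{ narrow}}\ \sum_{U\subset Y}\rho(U)^4.
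\]
Lemmas \ref{compare}, \ref{narrow} and \ref{obtuse}, together with (\ref{slack}), now give
\[
\Vol(X)\geq\sum_{T\text{ ordinary}}\varphi(T)+\sum_{Y\text{ narrow}}\Bigl(1+\frac27\sum_{U\subset Y}p(U)^4\Bigr)+\frac{\sigma^2}{100}.
\]
By (\ref{budget}) this proves (\ref{goal}), and Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{attained}}

We use the following classical fact (see \cite[\S11]{St}). If an infinite vertical half-leaf of a translation surface avoids the conical points and is not periodic, then its set of accumulation points is the closure of a nonempty open set, whose boundary is a union of vertical saddle connections.

\begin{lemma}\label{calibration}
Let $\eta\in H^1(X,\R)$ satisfy $\sup_\gamma\eta(\gamma)/l(\gamma)=1$, the supremum being over closed curves. Then either $\eta(\gamma)=l(\gamma)$ for some saddle connection $\gamma$, or $\eta=[dy]$ after a rotation of the coordinates.
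\end{lemma}

\begin{proof}
Let $\tilde S$ be a lift of $S$ to the universal cover, and define
\[
u(x)=\inf_{\gamma\in\pi_1(X,S)}\bigl(\operatorname{dist}(\gamma\tilde S,x)+\eta(\gamma)\bigr).
\]
The hypothesis on $\eta$ shows that $u$ is finite. It is $1$-Lipschitz, and $u(\gamma x)=u(x)+\eta(\gamma)$. Define the \emph{defect} of a path in $X$ as its length minus the increment of $u$ along a lift. The defect is nonnegative and additive, and equals $l(\gamma)-\eta(\gamma)$ for a closed curve $\gamma$.

Assume that no saddle connection has zero defect. Then no closed curve of positive length has zero defect either. There are saddle connections for which the ratio of defect to length tends to $0$. Their lengths tend to infinity, since only finitely many saddle connections have length below a given bound. So they contain segments whose lengths tend to infinity and whose defects tend to $0$. After passing to a subsequence and rotating, the directions of these segments converge to the upward vertical. Parametrized from their midpoints, the segments subconverge to a bi-infinite upward vertical path, all of whose subarcs have zero defect.

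This path contains no saddle connection and is not periodic. It therefore contains a non-periodic half-leaf that avoids $S$. Let $M$ be the set of accumulation points of this half-leaf. By continuity of $u$, every upward vertical segment in $M$ has zero defect. Hence $M$ contains no vertical saddle connection, so it has no boundary, and $M=X$. Thus $\partial_yu=1$ everywhere away from the lifts of $S$. Since $u$ is $1$-Lipschitz, $\partial_xu=0$ almost everywhere. So $du=dy$ and $\eta=[dy]$.
\end{proof}

We can now prove Theorem \ref{attained}. Let $\mathcal B\subset H_1(X,\R)$ be the closure of the set of classes $[\gamma]/l(\gamma)$, where $\gamma$ is an oriented saddle connection. It is compact and symmetric, and the maximum of $\Int$ on $\mathcal B\times\mathcal B$ is $1$.

Suppose that $\mu,\nu\in\mathcal B$ satisfy $\Int(\mu,\nu)=1$. Then Lemma \ref{calibration} applies to $\eta=\Int(\mu,\cdot)$. If $\eta$ were $[dy]$, Poincar\'e duality would give
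\[
\Vol(X)=\Bigl|\int_Xdx\wedge dy\Bigr|=\Bigl|\int_\mu dx\Bigr|\leq1,
\]
contradicting Theorem \ref{main}. So there is a saddle connection $\beta$ with $\Int(\mu,\beta)=l(\beta)$.

Apply the same argument to the pair $\bigl(-[\beta]/l(\beta),\,\mu\bigr)$, which also has intersection $1$. It yields a saddle connection $\alpha$ with $\Int(\alpha,\beta)=l(\alpha)\,l(\beta)$. \qed

\end{document}
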